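\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{qnn}{Question}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\D{\mathbb{D}}
\newcommand\M{\mathcal{M}}
\newcommand\om{\omega}
\newcommand\eps{\varepsilon}
\newcommand\sub{\subseteq}
\newcommand\x{\times}
\newcommand\BAR[1]{\overline{#1}}
\newcommand\dist{\operatorname{dist}}
\newcommand\im{\operatorname{im}}
\newcommand\IM{\operatorname{Im}}

\title[A Non-Squeezable Small Set via Fourier Series]{A Symplectically Non-Squeezable Small Set via Fourier Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $n\geq2$, J.~Swoboda and F.~Ziltener found a compact set of Hausdorff dimension $n$ in the closed ball of radius $\sqrt2$ in $\R^{2n}$, no neighborhood of which fits symplectically into the open unit cylinder. Their proof rests on Chekanov's theorem about displacement energy. We give a short proof that assumes no symplectic rigidity result. It uses Fourier series, basic Fredholm theory, and the Brouwer degree. One estimate for the tail of a Fourier series takes the place of the compactness theory of holomorphic curves.
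\end{abstract}

\maketitle

\section{Motivation and results}\label{sec:main}
This note addresses the following question.
\begin{qnn}
How much analysis does it take to show that an $n$-dimensional subset of $\R^{2n}$ cannot be squeezed?
\end{qnn}
We identify $\R^{2n}$ with $\C^n$, carrying the standard symplectic form $\om_0$, and write $\D\sub\C$ for the closed unit disc. As in \cite{SZ}, we put
\begin{gather*}
Z^{2n}:=\big\{z\in\C^n\,\big|\,|z_1|<1\big\},\qquad
\BAR B^{2n}(2\pi):=\big\{z\in\C^n\,\big|\,|z|^2\leq2\big\},\\
\BAR P_n:=\D^n\ \text{ for even }n,\qquad
\BAR P_n:=\D^{n-1}\x\C\ \text{ for odd }n.
\end{gather*}
A subset of $\C^n$ \emph{symplectically embeds} into $Z^{2n}$ if one of its open neighborhoods does. A manifold is \emph{closed} if it is compact and has no boundary. Our aim is to reprove \cite[Theorem 1]{SZ}:

\begin{thm}[Non-squeezable small set]\label{thm:X}
Let $n\geq2$. There are a closed Lagrangian submanifold $L\sub\C^n$ and a smooth map $u\colon S^2\to\C^n$ such that the compact set $X:=L\cup u(S^2)$ lies in $\BAR P_n\cap\BAR B^{2n}(2\pi)$, has Hausdorff dimension $n$, and does not symplectically embed into $Z^{2n}$.
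\end{thm}

We will write down $L$ and $u$ explicitly. The obstruction to squeezing is the next result, which goes back to M.~Gromov \cite{Gr} and J.-C.~Sikorav \cite{Si}. The difficulty of Theorem \ref{thm:X} lies here, so we prove this result in full. By the \emph{area} of a loop we mean the integral of $\om_0$ over a disc bounded by it.

\begin{thm}[Rational Lagrangians]\label{thm:L}
Let $L\sub\C^n$ be a non-empty closed Lagrangian submanifold in which every loop has area in $\pi\Z$. Then $L$ is not contained in $Z^{2n}$.
\end{thm}

The idea is as follows. A loop $x=\sum_k\hat x_ke^{ikt}$ has area $\pi\sum_kk|\hat x_k|^2$. For each $c<1$ we look for a loop in $L$ of area zero whose only coefficient with negative index is $\hat x_{-1}=(c,0,\ldots,0)$. Such a loop must reach the set $\{|z_1|\geq c\}$. Its positive frequencies carry the area $\pi c^2<\pi$. This area cannot escape to high frequencies, since truncating the series would then produce a loop close to $L$ with area far from $\pi\Z$. This gives compactness, and a degree argument carries the constant solution at $c=0$ to every $c<1$.

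\section{Remarks and related work}
\subsection*{About Theorem \ref{thm:X}}
The Lagrangian that we use is the one of \cite{SZ}, up to a permutation of coordinates. It is a rotated and rescaled copy of a submanifold studied by A.~Weinstein \cite{We}, M.~Audin \cite{Au}, and L.~Polterovich \cite{Po}. The ideas of rotating it into $\BAR P_n$ and of filling in its loops are due to Swoboda and Ziltener. They attach cones to it, compute its area spectrum, and show that its minimal area is preserved by embeddings. They then apply Y.~Chekanov's lower bound on displacement energy \cite{Ch}, which was proved by a filtered version of Floer homology. We attach two flat unit discs instead. Stokes' theorem then reduces Theorem \ref{thm:X} to Theorem \ref{thm:L}. The other results of \cite{SZ} are not treated here.

The dimension $n$ is optimal among rectifiable sets: Y.~Guggisberg and F.~Ziltener \cite{GZ} showed that bounded countably $n$-rectifiable sets of vanishing $n$-dimensional Hausdorff measure can be squeezed arbitrarily.

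\subsection*{About Theorem \ref{thm:L}}
This result also follows from Chekanov's theorem, which is more general. By rescaling, it implies Gromov's theorem that $\C^n$ contains no closed exact Lagrangian submanifold.

The overall plan of our proof is that of Gromov and Sikorav; see \cite{ALP} for an account. Indeed, our loops are the boundary values of solutions of $\bar\partial v=(c,0,\ldots,0)$ on $\D$. The closest earlier simplifications known to us are H.~Alexander's version of Gromov's method for $\C^n$ \cite{Al} (see also \cite{ST}) and Y.-G.~Oh's proof of Chekanov's inequality \cite{Oh}. These arguments rely on elliptic boundary estimates and on an analysis of bubbling. The proof below works on the circle and needs no bubbling, removal of singularities, elliptic regularity, or Riemann--Roch formula.

What makes this possible is Lemma \ref{le:decay}, which we have not found in the literature. It is a Fourier analogue of C.~Morrey's way of deriving H\"older bounds from an isoperimetric inequality \cite{Mo}, and of K.-O.~Widman's hole filling \cite{Wi}. The remaining ingredients are classical. Lemma \ref{le:linear} adapts the usual proof that Hankel operators with continuous symbol are compact \cite{Ha}. The last step is a finite-dimensional form of S.~Smale's mod 2 degree \cite{Sm}. Degree theory was applied to nonlinear Riemann--Hilbert problems by A.~Shnirelman \cite{Sh}.

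\section{Background and proofs of the results of section \ref{sec:main}}
\subsection{Background}\label{subsec:back}
We have $\om_0(v,w)=\IM\sum_j\bar v_jw_j$ and $\om_0=d\lambda$, where $\lambda_z:=\frac12\om_0(z,\cdot)$. Let $S^1:=\R/2\pi\Z$. We write $\|\cdot\|$ for the $L^2$-norm with respect to $dt/2\pi$, and $H^1$ for the Sobolev space of maps $x\colon S^1\to\C^n$ with $x,\dot x\in L^2$. It embeds compactly into $C^0$. A \emph{loop} is an element $x=\sum_k\hat x_ke^{ikt}$ of $H^1$. Its area is
\begin{equation}\label{eq:A}
A(x):=\int_{S^1}x^*\lambda=\frac12\int_0^{2\pi}\om_0(x,\dot x)\,dt=\pi\sum_{k\in\Z}k|\hat x_k|^2.
\end{equation}
On a Lagrangian submanifold $\lambda$ is closed, so the area of a loop in it depends only on the homology class of the loop. We denote by $x^{<0}$, $x^{\leq N}$, and $x^{>N}$ the parts of the Fourier series with $k<0$, $k\leq N$, and $k>N$.

We will use three textbook facts.
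\begin{enumerate}[(a)]
\item\label{fact:loop} Let $L\sub\C^n$ be a closed submanifold and $p\in L$. The loops $x$ in $L$ with $x(0)=p$ form a smooth Hilbert submanifold of $H^1$, which is closed as a subset. Its tangent space at $x$ consists of all $\xi\in H^1$ with $\xi(0)=0$ and $\xi(t)\in T_{x(t)}L$ for all $t$. See \cite[\S13]{Pa}.
\item\label{fact:index} Let $D$ be a bounded operator between Hilbert spaces. If an estimate $\|\xi\|\leq C(\|D\xi\|+\|\kappa\xi\|)$ holds with a compact operator $\kappa$, then $D$ has finite-dimensional kernel and closed image. On the set of operators with these two properties, the index, with values in $\Z\cup\{-\infty\}$, is locally constant. See \cite[Lemma A.1.1]{MS} and \cite[Chapter IV, \S5]{Ka}.
\item\label{fact:degree} Let $f\colon Y\to V$ be a smooth map from a manifold to a vector space of the same finite dimension, and let $\Omega\sub Y$ be open with compact closure. If two regular values of $f$ lie in the same connected component of $V\setminus f(\partial\Omega)$, then their numbers of preimages in $\Omega$ agree mod 2. (Points outside the image count as regular values.) See \cite[Chapter 5]{Hi}.
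\end{enumerate}

\subsection{Proof of Theorem \ref{thm:X} (Non-squeezable small set)}
We deduce this result from Theorem \ref{thm:L}, which is proved in the next subsection.

\begin{proof}[Proof of Theorem \ref{thm:X}]
Let $W$ be the set of all $v\in\C^n$ such that $v_{2j}=\bar v_{2j-1}$ whenever $2j\leq n$, and $v_n\in\R$ if $n$ is odd. This is a Lagrangian subspace, so $\C^n=W\oplus iW$. We define
\begin{gather*}
\Sigma:=\big\{v\in W\,\big|\,|v|^2=2\big\},\\
\Phi\colon\R\x\Sigma\to\C^n,\quad\Phi(\theta,v):=e^{i\theta}v,\qquad L:=\im\Phi.
\end{gather*}
Since $W\cap iW=0$, the map $\Phi$ is an immersion, and its fibers are the orbits of the $\Z$-action generated by $\tau(\theta,v):=(\theta+\pi,-v)$. Hence $L$ is a closed $n$-dimensional submanifold, covered by $\Phi$. It is Lagrangian, because $\Phi^*\lambda=d\theta$. Points of $L$ satisfy $|z|^2=2$ and $|z_{2j-1}|=|z_{2j}|$ for $2j\leq n$. Therefore $L\sub\BAR P_n\cap\BAR B^{2n}(2\pi)$.

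The discs
\[D_1:=\D\x\{1\}\x\{0\},\qquad D_2:=\{1\}\x\D\x\{0\}\]
in $\C\x\C\x\C^{n-2}$ also lie in $\BAR P_n\cap\BAR B^{2n}(2\pi)$. The set
\[X:=L\cup D_1\cup D_2\]
is compact, and it has Hausdorff dimension $n$ because $n\geq2$.

To obtain $u$, we choose a smooth function $\beta\colon\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[\frac12,\infty)$. For $(\zeta,s)\in S^2\sub\C\x\R$ we put
\[u(\zeta,s):=\big(1+\beta(s)(2s\zeta-1),\ 1+\beta(-s)(2s\zeta-1),\ 0,\ldots,0\big).\]
The function $2s\zeta$ takes values in $\D$, and it maps each of the caps $\{\pm s\geq\frac12\}$ onto $\D$. So $u$ maps the two hemispheres onto $D_1$ and $D_2$, and $X=L\cup u(S^2)$.

\begin{claim}
The boundary loops $\gamma_1$ of $D_1$ and $\gamma_2$ of $D_2$ lie in $L$ and generate $H_1(L;\Z)$.
\end{claim}
\begin{proof}[Proof of the claim]
For $t\in[0,2\pi]$ we have
\[\gamma_1(t)=(e^{it},1,0)=\Phi\big(t/2,(e^{it/2},e^{-it/2},0)\big),\]
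and similarly for $\gamma_2$. If $n=2$, then $L=\partial\D\x\partial\D$ and the claim is clear. If $n\geq3$, then $\Sigma\cong S^{n-1}$ is simply connected, so $\Phi$ is the universal covering. The displayed lift of $\gamma_1$ joins a point to its image under $\tau$. Hence $\gamma_1$ generates $\pi_1(L)$.
\end{proof}

Let $\varphi$ be a symplectic embedding of an open neighborhood of $X$ into $\C^n$. By Stokes' theorem,
\[A(\varphi\circ\gamma_j)=\int_{D_j}\varphi^*\om_0=\int_{D_j}\om_0=\pi,\qquad j=1,2.\]
By the claim, every loop in the closed Lagrangian submanifold $\varphi(L)$ therefore has area in $\pi\Z$. Theorem \ref{thm:L} gives $\varphi(L)\not\sub Z^{2n}$. This proves Theorem \ref{thm:X}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:L} (Rational Lagrangians)}
From now on $L$ is as in Theorem \ref{thm:L}. We fix $p\in L$ and $r\in(0,1)$. In the manifold of fact (\ref{fact:loop}), let $\M$ be the connected component of the constant loop $p$. The area is continuous on $\M$ and takes values in $\pi\Z$, so
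\begin{equation}\label{eq:zero}
A(x)=0,\qquad\forall x\in\M.
\end{equation}
With $e_1:=(1,0,\ldots,0)$, we define
\begin{gather*}
E:=\big\{y\in H^1\,\big|\,y=y^{<0}\big\},\qquad
I:=\big\{ce^{-it}e_1\,\big|\,0\leq c\leq r\big\}\sub E,\\
F\colon\M\to E,\qquad F(x):=x^{<0}.
\end{gather*}
The map $F$ is smooth, being the restriction of a bounded linear map. We will show that its image contains the segment $I$, using the following result.

\begin{prop}\label{prop:F}
The map $F$ has the following properties.
\begin{enumerate}[\rm(i)]
\item\label{F:compact} The set $F^{-1}(I)$ is compact.
\item\label{F:zero} We have $F^{-1}(0)=\{p\}$, and $dF(p)$ is invertible.
\item\label{F:index} For every $x\in\M$ the operator $dF(x)$ is Fredholm of index $0$.
\end{enumerate}
\end{prop}

We need three lemmas. The first says that the area of a loop near $L$ is nearly a multiple of $\pi$.

\begin{lemma}\label{le:area}
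There is a constant $C_0>0$ such that every smooth loop $w$ in $\C^n$ that meets $L$ satisfies
\[\dist\big(A(w),\pi\Z\big)\leq C_0\,\|\dist(w,L)\|\,\|\dot w\|.\]
\end{lemma}
\begin{proof}[Proof of Lemma \ref{le:area}]
Put $g(t):=\dist(w(t),L)$ and $J:=\int_0^{2\pi}g|\dot w|\,dt$. By the Cauchy--Schwarz inequality, it suffices to bound the left hand side by a constant times $J$. We fix $\delta>0$ such that on the closed $\delta$-neighborhood of $L$ the nearest point projection $\rho$ onto $L$ is smooth and satisfies $|d\rho|\leq2$.

If $g\leq\delta$ everywhere, then $v:=\rho\circ w$ is a loop in $L$, so $A(v)\in\pi\Z$. Integration by parts gives
\[|A(w)-A(v)|=\frac12\left|\int_0^{2\pi}\om_0(w-v,\dot w+\dot v)\,dt\right|\leq\frac32J.\]
Otherwise the Lipschitz function $g$ takes both values $0$ and $\delta$. Then $J\geq\int g|\dot g|\,dt\geq\delta^2/2$, and $\dist(A(w),\pi\Z)\leq\pi/2\leq\pi J/\delta^2$.
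\end{proof}

The next lemma is the main step. It is here that we use $r<1$.

\begin{lemma}[Decay of Fourier coefficients]\label{le:decay}
There is an $\eps\in(0,1)$ such that
\[\sum_{k\in\Z}|k|^{1+\eps}|\hat x_k|^2\leq4,\qquad\forall x\in F^{-1}(I).\]
\end{lemma}
\begin{proof}[Proof of Lemma \ref{le:decay}]
Let $x\in\M$ and $F(x)=ce^{-it}e_1\in I$. By \eqref{eq:A} and \eqref{eq:zero} we have $\sum_{k>0}k|\hat x_k|^2=c^2$. For a real number $N\geq1$ we put
\[h:=x^{>N},\qquad T:=\sum_{k>N}k|\hat x_k|^2\in[0,r^2].\]
We choose $t_0$ with $|h(t_0)|\leq\|h\|$ and consider the trigonometric polynomial
\[w:=x^{\leq N}+h(t_0).\]
It meets $L$, since $w(t_0)=x(t_0)$. Its area is $A(x)-\pi T=-\pi T$. Hence
\begin{gather*}
\dist\big(A(w),\pi\Z\big)=\pi\min\{T,1-T\}\geq\pi(1-r^2)T,\\
\|\dist(w,L)\|\leq\|w-x\|\leq2\|h\|\leq2\sqrt{T/N}.
\end{gather*}
Lemma \ref{le:area} now gives $T\leq C\|\dot w\|^2/N$, where $C:=4C_0^2/\big(\pi(1-r^2)\big)^2$. This means that
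\begin{equation}\label{eq:tail}
\sum_{k>N}k|\hat x_k|^2\leq\frac CN\sum_{|k|\leq N}k^2|\hat x_k|^2,\qquad\forall N\geq1.
\end{equation}
Let $\eps:=1/(1+2C)$ and $S:=\sum_k|k|^{1+\eps}|\hat x_k|^2$. This sum is finite, because $x\in H^1$. We multiply \eqref{eq:tail} by $\eps N^{\eps-1}$ and integrate over $N\in[1,\infty)$, term by term. The result is
\[S-2c^2=\sum_{k>0}k(k^\eps-1)|\hat x_k|^2\leq\frac{C\eps}{1-\eps}\,S=\frac S2.\]
Thus $S\leq4c^2\leq4$. This proves Lemma \ref{le:decay}.
\end{proof}

The last lemma is linear. For $z\in L$ let $R_z$ be the orthogonal reflection of $\C^n$ with fixed space $T_zL$. It depends smoothly on $z$. It is complex antilinear, since $(T_zL)^\perp=iT_zL$. For maps $x\colon S^1\to L$ and $\xi\colon S^1\to\C^n$ we write $(R_x\xi)(t):=R_{x(t)}\xi(t)$.

\begin{lemma}\label{le:linear}
For every continuous map $x\colon S^1\to L$ there is an integer $N\geq1$ such that
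\begin{equation}\label{eq:linear}
\|\xi\|\leq3\|\xi^{\leq N}\|+2\|\xi-R_x\xi\|,\qquad\forall\xi\in L^2(S^1,\C^n).
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{le:linear}]
We have $R_x\xi=G\bar\xi$ for a continuous matrix-valued function $G$. We choose a matrix-valued trigonometric polynomial $Q$ with $|G-Q|\leq\frac12$ everywhere, in operator norm. Let $N\geq1$ be at least its degree, and put $h:=\xi^{>N}$. Then
\[\xi=(\xi-R_x\xi)+R_x(\xi^{\leq N})+(G-Q)\bar h+Q\bar h.\]
The last term contains only negative frequencies. Projecting onto the frequencies $k>N$, we obtain
\[\|h\|\leq\|\xi-R_x\xi\|+\|\xi^{\leq N}\|+\tfrac12\|h\|.\]
Together with $\|\xi\|\leq\|\xi^{\leq N}\|+\|h\|$, this yields \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
We prove {\bf(\ref{F:compact})}. Let $(x_\nu)$ be a sequence in $F^{-1}(I)$. These loops are uniformly bounded and contain no frequencies below $-1$. By Lemma \ref{le:decay} and the Cauchy--Schwarz inequality,
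\[\|x_\nu^{>m}\|_{C^0}\leq2\Big(\sum_{k>m}k^{-1-\eps}\Big)^{1/2},\qquad\forall m\geq1.\]
We pass to a subsequence along which each Fourier coefficient converges. By the last bound, $x_\nu$ then converges uniformly to a continuous map $x\colon S^1\to L$.

Let $N$ be as in Lemma \ref{le:linear} for this $x$. The sequence $\dot x_\nu^{\leq N}$ converges in $L^2$, since it involves only the frequencies $-1,\ldots,N$. As $\dot x_\nu$ is tangent to $L$, we have $\dot x_\nu=R_{x_\nu}\dot x_\nu$, and hence
\[\|\dot x_\nu-R_x\dot x_\nu\|\leq\delta_\nu\|\dot x_\nu\|,\qquad\delta_\nu:=\max_t\big|R_{x_\nu(t)}-R_{x(t)}\big|\to0.\]
Inequality \eqref{eq:linear} with $\xi=\dot x_\nu$ shows that $\|\dot x_\nu\|$ is bounded. Therefore $\|\dot x_\nu-R_x\dot x_\nu\|\to0$. The same inequality with $\xi=\dot x_\nu-\dot x_\mu$ now shows that $(x_\nu)$ is a Cauchy sequence in $H^1$. Since $F^{-1}(I)$ is closed in $H^1$, statement (\ref{F:compact}) follows.

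We prove {\bf(\ref{F:zero})}. If $F(x)=0$, then $x$ is constant by \eqref{eq:A} and \eqref{eq:zero}, so $x=p$. The tangent space $T_p\M$ consists of all $\xi\in H^1$ with $\xi(0)=0$ and $\hat\xi_k=R_p\hat\xi_{-k}$ for all $k$. Such a $\xi$ is determined by $dF(p)\xi=\xi^{<0}$. Conversely, every $y\in E$ is the negative part of the tangent vector $y+R_py-y(0)-R_py(0)$. So $dF(p)$ is invertible.

We prove {\bf(\ref{F:index})}. Let $x\in\M$, let $N$ be as in Lemma \ref{le:linear}, and let $\xi\in T_x\M$. Differentiating the identity $\xi=R_x\xi$, we obtain
\[\|\dot\xi-R_x\dot\xi\|\leq\big\|\tfrac d{dt}R_{x(t)}\big\|\,\|\xi\|_{C^0}.\]
Moreover, $\|\dot\xi^{\leq N}\|\leq\|\xi^{<0}\|_{H^1}+N\|\xi\|_{C^0}$. Applying \eqref{eq:linear} to $\dot\xi$, we find a constant $C_x$, independent of $\xi$, such that
\[\|\xi\|_{H^1}\leq C_x\big(\|dF(x)\xi\|_{H^1}+\|\xi\|_{C^0}\big).\]
By fact (\ref{fact:index}), $dF(x)$ has finite-dimensional kernel and closed image, and its index is constant on the connected manifold $\M$. By (\ref{F:zero}) this index is $0$. This proves Proposition \ref{prop:F}.
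\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Let $K:=F^{-1}(I)$. For a finite-dimensional real subspace $V\sub E$, the condition
\[\im dF(x)+V=E\]
is open in $x$. By parts (\ref{F:compact}) and (\ref{F:index}) of Proposition \ref{prop:F}, we can therefore choose one such $V$, containing $I$, for which the condition holds on an open neighborhood $O\sub\M$ of $K$. By the implicit function theorem, $Y:=O\cap F^{-1}(V)$ is a manifold. Its dimension is $\dim V$, since the index is $0$.

Let $f\colon Y\to V$ be the restriction of $F$, and let $\Omega\sub Y$ be an open neighborhood of $K$ with compact closure. Then $f(\partial\Omega)$ does not meet the segment $I$. By part (\ref{F:zero}) of the proposition, the endpoint $0$ of $I$ is a regular value of $f$ with exactly one preimage in $\Omega$. By fact (\ref{fact:degree}), the other endpoint must lie in the image of $f$. Thus there is a loop $x$ in $L$ with $\hat x_{-1}=re_1$. Its first component $x_1$ satisfies
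\[r=\frac1{2\pi}\int_0^{2\pi}x_1(t)e^{it}\,dt\leq\max_{z\in L}|z_1|.\]
Since $r\in(0,1)$ was arbitrary, $\max_{z\in L}|z_1|\geq1$. This proves Theorem \ref{thm:L}.
\end{proof}

\begin{thebibliography}{ALP}

\bibitem[Al]{Al} H.~Alexander, \emph{Gromov's method and Bennequin's problem}, Invent.~Math.~{\bf 125} (1996), 135--148.

\bibitem[Au]{Au} M.~Audin, \emph{Fibr\'es normaux d'immersions en dimension double, points doubles d'immersions lagrangiennes et plongements totalement r\'eels}, Comment.~Math.~Helv.~{\bf 63} (1988), 593--623.

\bibitem[ALP]{ALP} M.~Audin, F.~Lalonde and L.~Polterovich, \emph{Symplectic rigidity: Lagrangian submanifolds}, Chapter X of \emph{Holomorphic curves in symplectic geometry}, Progr.~Math.~{\bf 117}, Birkh\"auser, 1994.

\bibitem[Ch]{Ch} Yu.~Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math.~J.~{\bf 95} (1998), 213--226.

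\bibitem[Gr]{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent.~Math.~{\bf 82} (1985), 307--347.

\bibitem[GZ]{GZ} Y.~Guggisberg and F.~Ziltener, \emph{Instantaneous Hamiltonian displaceability and arbitrary symplectic squeezability for critically negligible sets}, arXiv:2408.17444.

\bibitem[Ha]{Ha} P.~Hartman, \emph{On completely continuous Hankel matrices}, Proc.~Amer.~Math.~Soc.~{\bf 9} (1958), 862--866.

\bibitem[Hi]{Hi} M.~W.~Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics {\bf 33}, Springer, 1976.

\bibitem[Ka]{Ka} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer.~Math.~Soc., 2012.

\bibitem[Mo]{Mo} C.~B.~Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem[Oh]{Oh} Y.-G.~Oh, \emph{Gromov--Floer theory and disjunction energy of compact Lagrangian embeddings}, Math.~Res.~Lett.~{\bf 4} (1997), 895--905.

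\bibitem[Pa]{Pa} R.~S.~Palais, \emph{Morse theory on Hilbert manifolds}, Topology {\bf 2} (1963), 299--340.

\bibitem[Po]{Po} L.~Polterovich, \emph{Monotone Lagrange submanifolds of linear spaces and the Maslov class in cotangent bundles}, Math.~Z.~{\bf 207} (1991), 217--222.

\bibitem[Sh]{Sh} A.~I.~Shnirelman, \emph{The degree of a quasi-ruled mapping and a nonlinear Hilbert problem}, Mat.~Sb.~{\bf 89(131)} (1972), 366--389.

\bibitem[Si]{Si} J.-C.~Sikorav, \emph{Quelques propri\'et\'es des plongements lagrangiens}, M\'em.~Soc.~Math.~France {\bf 46} (1991), 151--167.

\bibitem[Sm]{Sm} S.~Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer.~J.~Math.~{\bf 87} (1965), 861--866.

\bibitem[ST]{ST} A.~Sukhov and A.~Tumanov, \emph{Gluing complex discs to Lagrangian manifolds by Gromov's method}, Ann.~Fac.~Sci.~Toulouse Math.~{\bf 22} (2013), no.~4, 811--842.

\bibitem[SZ]{SZ} J.~Swoboda and F.~Ziltener, \emph{A symplectically non-squeezable small set and the regular coisotropic capacity}, arXiv:1203.2395.

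\bibitem[We]{We} A.~Weinstein, \emph{Lectures on symplectic manifolds}, Regional Conference Series in Mathematics {\bf 29}, Amer.~Math.~Soc., 1977.

\bibitem[Wi]{Wi} K.-O.~Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math.~{\bf 5} (1971), 299--308.

\end{thebibliography}
\end{document}
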